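# Exit dynamics from the Morse potential at arbitrary friction, in one and three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the thermal dissociation of a Morse bond under the full Langevin equation, with inertia and, in three dimensions, rotation. We prove that at low temperature the first passage time is exponentially distributed, and we find its rate with a relative error that vanishes uniformly over all frictions $0<\gamma<\infty$. The rate is a transition state rate multiplied by two probabilities, one for capture by the well and one for escape across the flat tail. It therefore has two separate turnovers. The known prefactor $\sqrt T/\gamma$ is the strong-friction limit, once its length scale is corrected. In three dimensions the rate does not depend on the choice of a distant transition point.

## Introduction

The Arrhenius law fixes the exponential part of a reaction rate, but its prefactor depends on the dynamics. For escape over a parabolic barrier, Kramers [1] found the prefactor at weak and at moderate to strong friction. Mel'nikov and Meshkov [2] joined these regimes by a depopulation factor; see [3] for a review. For the Langevin equation with inertia, sharp asymptotics have been proved for the spectrum [4, 5] and, by Lee, Ramil and Seo [6], for the mean transition time. These theorems concern fixed friction and escape through a critical point of a confining potential.

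A breaking bond has no such critical point. Vipin and Sankaranarayanan [7] considered overdamped motion in a one-dimensional Morse well of depth $U_0$ and frequency $\omega$, with minimum at $a$ and an absorbing point at $b$. By approximating the first passage integral they obtained

$$\kappa\approx\frac{\omega}{2\gamma(b-a)}\sqrt{\frac{T}{2\pi}}\;e^{-U_0/T}.\tag{1}$$

Barrierless escape has also been treated by formal and numerical methods, for the Lennard-Jones well [8, 9] and for diatomic molecules at weak friction [10, 11]. The related problem of an inertial Brownian particle near an absorbing sphere is studied in [12, 13].

In this work we replace (1) by a theorem that includes inertia, holds at every friction, and covers the rotating molecule. Its limiting forms are those expected from energy diffusion, transition state theory and diffusion control, and the weak-friction factor is the function of [2]. What is new, to our knowledge, is a single asymptotically exact formula for a barrierless well through both crossovers, together with its proof. As in [7], the rate $\kappa$ is the reciprocal of the mean first passage time.

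## First passage time

Set the reduced mass and $k_B$ to one, and write $\beta=1/T$. We measure the Morse potential from the dissociation limit:

$$u(r)=U_0\left(e^{-2g(r-r_e)}-2e^{-g(r-r_e)}\right),\qquad r_e>0.$$

In dimension $d=1$, let $r=x\in\mathbb R$. In dimension $d=3$, let $r=|x|$ and assume $u(r_0)>0$ for some $r_0\in(0,r_e)$. On $[0,r_0]$ we then replace $u$ by any fixed nonincreasing function that makes $u(|x|)$ smooth. The motion is

$$dX=V\,dt,\qquad dV=-\nabla u\,dt-\gamma V\,dt+\sqrt{2\gamma T}\,dB,\tag{2}$$

and the first passage time is $\tau=\inf\{t\ge0:r(t)>b\}$.

The well frequency, the action of the zero-energy orbit, and the distance at which $|u|\approx T$ are

$$\omega=g\sqrt{2U_0},\qquad I=2\int_{u<0}\sqrt{2|u|}\,dr=\frac{4\pi U_0}{\omega},\qquad R=r_e+\frac1g\ln\frac{2U_0}{T}.$$

We place the transition point $b=b(T)$ on the flat tail and define a length $\Lambda$ as follows, with all limits taken as $T\to0$.

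- For $d=1$: assume $b-R\to\infty$ and $b\sqrt T\to0$, and put $\Lambda=b-R$.
- For $d=3$: assume $b/R\to\infty$ and $T\ln b\to0$, and put $\Lambda=R$.

The friction enters through

$$\Delta=\frac{\gamma I}{T},\qquad k=\frac{\gamma\Lambda}{\sqrt T}.$$

The depopulation factor [2] is

$$A(\Delta)=\exp\Big(-\sum_{n\ge1}\frac1n\operatorname{erfc}\frac{\sqrt{n\Delta}}2\Big).$$

It is continuous and positive, with $A(\infty)=1$ and $A(\Delta)\sim\Delta$ as $\Delta\to0$ [2, 14].

To define the second factor, consider free motion, that is, (2) with $u=0$ and $\gamma=T=1$. Launch the particle from a surface with outward normal speed of density $pe^{-p^2/2}$ and a standard Gaussian tangential velocity.

- $\Phi_1(k)$ is the probability that a particle launched from $0$ reaches $k$ before returning to $0$.
- $\Phi_3(k)$ is the probability that a particle launched from a sphere of radius $k$ never returns to it.

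Put $\Phi_d(0)=1$. Neither function depends on the potential.

**Theorem.** *Let $\gamma=\gamma(T)>0$ be arbitrary. Start (2) from the Gibbs distribution restricted to $r<b$, or from any law whose density relative to it has $L^2$ norm $e^{o(\beta)}$. Define*

$$\boxed{\;\kappa=\kappa_0\,A(\Delta)\,\Phi_d(k),\qquad \kappa_0=\frac{\omega}{2\pi}\Big(\frac R{r_e}\Big)^{d-1}e^{-U_0/T}.\;}\tag{3}$$

*As $T\to0$, we have $\kappa\,\mathbb E\tau\to1$ and $\mathbb P(\kappa\tau>t)\to e^{-t}$ for every $t\ge0$. The functions $\Phi_d$ are continuous and positive, $k\Phi_d(k)\to\sqrt{2\pi}$ as $k\to\infty$, and for all $k$*

$$1+\frac{k}{\sqrt{2\pi}}\le\frac1{\Phi_1(k)}\le\frac4\pi+\frac k{\sqrt{2\pi}}.\tag{4}$$

Since $\gamma(T)$ is arbitrary, the convergence is uniform in the friction. In this section we prove the exponential law and show that the mean depends monotonically on $\gamma$ in two ways. In the next we compute the mean at moderate friction and use the monotonicity to reach the two extremes.

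**Conventions.** In the proofs we choose units with $g=U_0=1$. Put

$$w=\sqrt\Lambda,\qquad \rho=R+w,\qquad t_0=e^{\beta/8}.$$

We write $v_r$ and $v_\perp$ for the radial and tangential velocity, and $L=x\wedge v$. For $d=1$, both $v_\perp$ and $L$ are zero.

Changing the potential beyond $b$ does not affect $\tau$. We therefore use $U=u+\chi(r-b)$, where $\chi(y)=y^4e^{-1/y}\mathbf 1_{y>0}$ is smooth and convex. Let $H=|v|^2/2+U$ and let $\pi\propto e^{-\beta H}$ be the Gibbs probability measure. Let $|\Sigma_a|$ be $1$ for $d=1$ and $4\pi a^2$ for $d=3$. Since $b=e^{o(\beta)}$, Laplace's method gives

$$Z=\int e^{-\beta U}dx\sim|\Sigma_{r_e}|\,\frac{\sqrt{2\pi T}}{\omega}\,e^{\beta}.$$

Write $m=\mathbb E_\pi\tau$, and let $S(t)=\mathbb P_\pi(\tau>t)$ be the survival probability.

We use three standard facts about a surface $r=a$. They follow from [15, Section 2], Rice's formula, and reversibility up to a velocity flip.

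- **(F1)** Unless it starts tangentially on the surface, the path almost surely meets it only transversally and at isolated times.
- **(F2)** In the stationary process, outward and inward crossings each occur at rate $\kappa_a=|\Sigma_a|\sqrt{T/2\pi}\,e^{-\beta U(a)}/Z$. The crossing state has the flux law $\nu^+$ or $\nu^-$, with density proportional to $|v_r|e^{-\beta|v|^2/2}$.
- **(F3)** Given a crossing state $z=(x,v)$, the future has law $\mathbb P_z$. The past, read backwards with velocities reversed, is independent of the future and has law $\mathbb P_{z^*}$, where $z^*=(x,-v)$.

Note that $\kappa_\rho\sim\kappa_0$. The same facts apply to free motion, by taking a potential that is flat on a large region.

**Lemma 1.** *For fixed $T$ and $b$, the function $\gamma m$ is nondecreasing in $\gamma$, and $m/\gamma$ is nonincreasing. As $T\to0$, uniformly in $\gamma$,*

$$\kappa_0m\ge(1-o(1))\max\{1/\Delta,\ k/\sqrt{2\pi}\}.\tag{5}$$

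*Proof.* We use a variational formula of the kind familiar from convection–diffusion problems [16]. The generator is $\mathcal L=\mathcal A-\gamma\mathcal S$. In $L^2(\pi)$, the operator $\mathcal A=v\cdot\nabla_x-\nabla U\cdot\nabla_v$ is antisymmetric and $\mathcal S=v\cdot\nabla_v-T\nabla_v^2$ is nonnegative. The space $C_c^\infty$ is a core for $\mathcal L$ and for its adjoint [17, Section 5.2].

For $\delta,n>0$, put $N=\delta+n\mathbf 1_{r>b}+\gamma\mathcal S$ and $\|f\|_\pm^2=\langle f,N^{\pm1}f\rangle$. Let $\varphi=(N+\mathcal A)^{-1}1$. The core property gives

$$\|\varphi\|_+^2=\langle\varphi,1\rangle,\qquad\langle1,f\rangle=\langle\varphi,(N-\mathcal A)f\rangle,$$

and shows that $(N-\mathcal A)C_c^\infty$ is dense. By antisymmetry, $\|(N-\mathcal A)f\|_-^2=\|f\|_+^2+\|\mathcal Af\|_-^2$. Duality of the two norms now yields

$$\langle1,(N-\mathcal A)^{-1}1\rangle=\sup_{f\in C_c^\infty}\big\{2\langle1,f\rangle-\|f\|_+^2-\|\mathcal Af\|_-^2\big\}.\tag{6}$$

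By the Feynman–Kac formula, the left side tends to $m$ as $n\to\infty$ and then $\delta\to0$.

Replacing $f$ by $f/\gamma$ shows that $\gamma$ times (6) is the supremum of

$$2\langle1,f\rangle-\langle f,(N/\gamma)f\rangle-\langle\mathcal Af,(\gamma N)^{-1}\mathcal Af\rangle.$$

As $\gamma$ grows, $N/\gamma$ decreases and $\gamma N$ increases, so this supremum increases. For (6) divided by $\gamma$, the operators $N/\gamma$ and $\gamma N$ exchange places. This proves both monotonicity statements.

For (5) we use multiples of two Lipschitz trial functions. They are admissible after cutting off and mollifying. Both vanish for $r\ge b$ and satisfy $\langle1,f\rangle\to1$.

First let $f=f(x)$ equal $1$ for $r\le\rho$ and be harmonic for $\rho<r<b$. Then $\mathcal Sf=0$ and $\mathcal S\mathcal Af=\mathcal Af$. As $\delta\to0$, the quadratic terms in (6) are therefore at most

$$\frac T\gamma\int|\nabla f|^2d\pi\sim\frac{\sqrt{2\pi}}k\,\kappa_0.$$

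Next let

$$f=(1-e^{\beta E})_+\mathbf 1_{r<\rho},\qquad E=H-u(\rho)-\frac{|L|^2}{2\rho^2}.$$

This function is continuous because $E=v_r^2/2$ at $r=\rho$. Also $\mathcal Af=0$, since $\mathcal A$ conserves $H$ and $L$. As $\delta\to0$, the quadratic terms reduce to

$$\gamma\beta\int_{E<0,\ r<\rho}\big[v_r^2+(1-r^2/\rho^2)^2|v_\perp|^2\big]e^{2\beta E}\,d\pi.$$

On this set $u(r)<0$ and $v_r^2\le2|u(r)|$. At fixed $r$ and $L$, we have

$$\int_{E<0}v_r^2e^{\beta E}dv_r\le2T\sqrt{2|u|},\qquad\int_{E<0}e^{\beta E}dv_r\le C\sqrt T.$$

For $d=3$ we also use $dx\,dv=4\pi\,dr\,dv_r\,d^2L$. The factor of the Gibbs weight that remains is $e^{-\beta u(\rho)-\beta|L|^2/2\rho^2}$. The radial term is thus at most $\kappa_\rho\Delta$, and the tangential term is at most $C\sqrt T\rho^3\kappa_\rho\Delta=o(\kappa_0\Delta)$. This proves (5). ∎

**Lemma 2.** *For every choice of $\gamma(T)$, the ratio $\tau/m$ converges in law and in expectation to a unit exponential variable. This holds under $\pi$ and under the initial laws of the Theorem.*

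*Proof.* We first bound the mixing time. Cao, Lu and Wang [18, Theorem 1] prove the following at unit temperature. Suppose that:

- the potential $U$ satisfies a Poincaré inequality with constant $1/\mu$, and $\nabla^2U\ge-K$;
- $|\nabla^2U|\le C(1+|\nabla U|)$ and $\operatorname{tr}\nabla^2U\le C+|\nabla U|^2/4$;
- $H^1(e^{-U})$ embeds compactly in $L^2(e^{-U})$.

Then the Langevin semigroup converges in $L^2$, with a universal prefactor, at rate $c\mu\gamma/(\sqrt\mu+\sqrt K+\gamma)^2$, where $c$ is universal.

Our potential $\beta U$ meets the growth and compactness conditions, with $K=C\beta$. We claim that we may take $\mu=cb^{-3}$. By Muckenhoupt's inequality [19], the Poincaré constant of the density $p(r)\propto r^{d-1}e^{-\beta U(r)}$ is at most four times the larger of

$$\sup_{r>r_e}\int_r^\infty p\int_{r_e}^r\frac1p\qquad\text{and}\qquad\sup_{r<r_e}\int_{y<r}p(y)\,dy\int_r^{r_e}\frac1p.$$

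The first is at most $Cb^3$, because $u$ increases beyond $r_e$ and $\chi$ grows quartically. The second is at most $C$: use the monotonicity of $u$ for $d=3$, and $u''\ge\omega^2$ on $r<r_e$ for $d=1$. For $d=3$ we also need the angular variance of the radial average of a function $f$. The Poincaré inequality on the sphere and Cauchy–Schwarz bound it by $\frac12\,\pi(r^2)\,\pi(|\nabla f|^2)\le Cb^2\pi(|\nabla f|^2)$. This proves the claim.

After rescaling time, the convergence rate is at least $cTb^{-3}\gamma/(1+\gamma)^2$. Let $P_t$ be the semigroup and $\Pi$ the projection onto constants. There is thus a time $s=e^{o(\beta)}(\gamma+1/\gamma)$ with $\|P_s-\Pi\|\le\varepsilon:=e^{-2\beta}$. By (5), $s/m\le e^{-\beta+o(\beta)}$.

The rest is a classical blocking argument (compare [20]). Let $Q_t$ be the killed semigroup. Then $S(n(t+s))\le\langle1,(Q_tP_s)^n1\rangle$ and $\|Q_t1\|^2\le S(t)$. Replacing each $P_s$ by $\Pi$ gives

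$$S(n(t+s))\le\big(\sqrt{S(t)}+\varepsilon\big)^n,\qquad S(n(t+s))\le S(t)^n+n\varepsilon.\tag{7}$$

Summing the first bound with $t=s$ gives $1-\sqrt{S(s)}\le\varepsilon+2s/m$. Hence $\eta:=1-S(s)\le e^{-\beta+o(\beta)}$.

By stationarity, any interval of length $s$ contains a visit to $r>b$ with probability $\eta$. Inserting such an interval between two blocks gives

$$|S(t+t')-S(t)S(t')|\le\eta+\varepsilon.$$

Let $t_*$ be the first time at which $S\le e^{-1}$. Then $t_*>s$ and $S(t_*)\to e^{-1}$. It follows that $S(yt_*)\to e^{-y}$ for rational $y>0$, and then uniformly in $y$ by monotonicity. The first bound in (7), with $t=t_*$, gives uniform integrability. Thus $m\sim t_*$.

Finally, let the initial density $f$ have norm $e^{o(\beta)}$. Then $\mathbb P_f(\tau\le s)\le\|f\|\sqrt\eta\to0$, and

$$\langle f,P_sQ_t1\rangle=S(t)+O\big(\varepsilon\|f\|\sqrt{S(t)}\big).$$

The left side lies between $\mathbb P_f(\tau>t+s)$ and $\mathbb P_f(\tau>t+s)+\mathbb P_f(\tau\le s)$. Both the limit law and uniform integrability therefore carry over. ∎

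### Reaction rate

Call a sequence of parameters with $T\to0$ *moderate* if

$$\Delta\to\Delta_\infty\in(0,\infty],\qquad k\to k_\infty\in[0,\infty).$$

Such a sequence has $cT\le\gamma=o(\sqrt T)$. Since $k/\Delta=\Lambda\sqrt T/I\to0$, at least one of $\Delta_\infty=\infty$ and $k_\infty=0$ holds. We treat the motion inside and outside $r=\rho$ separately.

We first show that a particle bound by a large multiple of $T$ stays bound for a long time.

**Lemma 3.** *Let $\gamma\le\sqrt T$, $\psi=1-e^{-(r-r_e)}$ and $W=H+c\gamma\psi v_r$, where $c$ is a small fixed constant. There is a constant $M_0$ with the following property. From any state with $u<0$ and $W\le-MT$, where $M>M_0$, the probability of reaching $r=R$ before time $t_0$ is at most $e^{(M_0-M)/4}+o(1)$.*

*Proof.* Where $u<0$, we have $|\psi|\le1$, $\psi'\le2$ and $\psi u'\ge|u|(1+u)$. Also $r\ge r_0$ there if $d=3$. Now

$$\mathcal LW=\gamma(dT-|v|^2)+c\gamma\big[\psi'v_r^2+\psi|v_\perp|^2/r-\psi u'-\gamma\psi v_r\big].$$

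For small $c$, using $\gamma^2\le T$, we obtain

$$\mathcal Le^{\beta W/4}\le\frac{\beta\gamma}4e^{\beta W/4}\Big[4T-\frac{|v|^2}4-c|u|(1+u)\Big].$$

Take $M_0=1+8/c$ and $O=\{u<0,\ W<-M_0T\}$. On $O$ we have $u\le W+T\le-8T/c$. Hence $r<R$ on $O$, and the path can leave $O$ only where $W=-M_0T$.

On $O$, the bracket is positive only if $|v|^2<16T$ and $1+u<8T/c$. In that case $W\le-1+CT$. Thus $\mathcal Le^{\beta W/4}\le Ce^{-\beta/4}$ on $O$. Dynkin's formula bounds the exit probability by $e^{(M_0-M)/4}+Ct_0e^{-\beta/4}$. ∎

Let $Z_n$ be a random walk whose steps are Gaussian with mean $-\Delta_\infty$ and variance $2\Delta_\infty$. Define

$$h(\xi)=\mathbb P(\xi+Z_n<0\text{ for all }n\ge1).$$

Put $h=1$ if $\Delta_\infty=\infty$. The walk describes the energy after successive oscillations, as in [2].

**Lemma 4.** *Along a moderate sequence, start at $r=\rho$ with $v_r=-p\sqrt T$ and $v_\perp=q\sqrt T$, where $p>0$ and $q$ are fixed. Let $\sigma$ be the first return time to $r=\rho$. For $t\in[t_0/3,t_0]$, we have $\mathbb P(\sigma>t)\to h(p^2/2)$. Moreover,*

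$$\int_0^\infty e^{-\xi}h(\xi)\,d\xi=A(\Delta_\infty).\tag{8}$$

*Proof.* Introduce the clock $a(t)=\beta\gamma\int_0^t|V|^2dt'$ and the horizon $t_1=\Lambda^{3/4}/\sqrt T$. Note that $\gamma t_1=k\Lambda^{-1/4}\to0$. Fix a large $K$, equal to $(n_0+\frac12)\Delta_\infty$ for an integer $n_0$ if $\Delta_\infty<\infty$. Stop the process at the earliest of $\sigma$, $t_1$ and the time when $a=K$. Below, $o_P(1)$ denotes an error that tends to zero in probability, uniformly up to this stopping time.

*Energy and angular momentum.* Put $\xi(t)=\beta H-|q|^2/2$. Itô's formula and a time change give a standard Brownian motion $\tilde B$ with

$$\xi(t)=p^2/2-a(t)+\sqrt2\,\tilde B(a(t))+o_P(1).\tag{9}$$

The angular momentum obeys $dL=-\gamma L\,dt+\sqrt{2\gamma T}\,X\wedge dB$. Since $\gamma t_1\to0$, for $d=3$ we get $\beta|L|^2/R^2=|q|^2+o_P(1)$.

For $r\ge r_e$, we have $\frac12e^{R-r}\le\beta|u|\le e^{R-r}$. For $d=3$, the ratio $R^2/r^2$ tends to $1$ when $|r-R|\le w$, and it is $o(e^{R-r})$ when $r_e\le r\le R-w$. In both dimensions we conclude that

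$$\beta v_r^2/2=\xi+\beta|u|+o_P(1)\,(1+\beta|u|)\qquad(r\ge r_e).\tag{10}$$

Choose a constant $Y$ so that $8\sup|\xi|\le e^Y$ with probability as close to one as we wish, and work on this event. Fix $r_1>r_e$ and divide the region into three zones.

*Outer zone, $r\ge R-Y$.* Here $|V|^2\le CT$, so the clock advances by at most $C\gamma t_1\to0$. Thus $\xi$ is constant during each stay, up to $o_P(1)$.

If $\xi$ is positive and bounded away from zero, (10) shows that the zone is crossed monotonically in time $O(w/\sqrt T)$.

If $\xi$ is negative and bounded away from zero, (10) confines the particle to $r\le R+C$, where $u'\ge cT$. The radial velocity satisfies

$$dv_r=\big(-u'+|v_\perp|^2/r-\gamma v_r\big)dt+\sqrt{2\gamma T}\,dB_r,$$

with $B_r$ a Brownian motion. Over times $O(T^{-1/2})$, all terms except $-u'$ contribute $o_P(\sqrt T)$. Since $|v_r|\le C\sqrt T$, the particle must leave the zone inwards within time $O(T^{-1/2})$.

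*Middle zone, $r_1\le r\le R-Y$.* By (10), $|u|\le v_r^2\le3|u|$ with high probability. The zone is crossed monotonically, in time at most $C\int dr/\sqrt{|u|}=O(T^{-1/2})$. A crossing adds to $\int v_r^2dt$ an amount between $c(r_1)>0$ and $Ce^{-r_1/2}$. For $d=3$, it adds $O_P(\sqrt TR^2)\to0$ to $\int|v_\perp|^2dt$.

*Inner zone, $r\le r_1$.* The particle enters with $H\to0$ and $L\to0$, while friction and noise tend to zero. Its path therefore converges to the radial Hamiltonian orbit of zero energy. This orbit returns to $r_1$ in finite time, with $\int|V|^2dt=I-2\int_{r_1}^\infty\sqrt{2|u|}\,dr$.

*The case $\Delta_\infty<\infty$.* Since $r_1$ is arbitrary, each round trip advances the clock by $\Delta_\infty+o_P(1)$. By (9), the values of $\xi$ after successive round trips converge in law to $p^2/2+Z_n$. These limits have densities, so the values are bounded away from zero with high probability.

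The particle thus reaches $\rho$ after the first round trip that ends with $\xi>0$. If there is no such trip among the first $n_0$, the clock reaches $K$. Either outcome takes time $O_P(w/\sqrt T)$, which is small compared with $t_1$. Hence

$$\mathbb P(a\text{ reaches }K\text{ before }\sigma)\to\mathbb P(p^2/2+Z_n<0\text{ for all }n\le n_0),\tag{11}$$

and otherwise $\sigma\le t_1<t_0/3$ with high probability. When $a=K$, we have $\beta W\le\beta H+C$ with $C$ independent of $K$, because $\beta\gamma$ is bounded and $|V|\le2$.

*The case $\Delta_\infty=\infty$.* A full crossing of the middle zone would advance the clock by at least $c(r_1)\beta\gamma\to\infty$. So with probability tending to one, the clock reaches $K$ during the first inward crossing. There $\psi v_r<0$, and therefore $W\le H$.

In both cases, (9) gives $\beta H\le-K/2$ when $a=K$, outside an event whose limiting probability tends to zero as $K\to\infty$. Apply Lemma 3 at that moment with $M=K/2-C$, and then let $K\to\infty$. Together with (11), this proves the first assertion.

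For (8), only $\Delta_\infty<\infty$ needs an argument. The integral equals $\mathbb E(1-e^{Z^*})_+$, where $Z^*=\sup_{n\ge1}Z_n$. Let $n_-$ be the first $n$ with $Z_n<0$. Split the walk at the time of its supremum and reverse the first part. This gives

$$\mathbb P(Z^*\in dy)=\mathbb P(Z^*<0)\,\mathbb P(Z_{n_-}\in dy),\qquad y<0.$$

The Spitzer–Baxter identities [21] state that

$$\mathbb P(Z^*<0)=e^{-\sum_n\mathbb P(Z_n>0)/n},\qquad1-\mathbb Ee^{Z_{n_-}}=e^{-\sum_n\mathbb E[e^{Z_n};\,Z_n<0]/n}.$$

For our Gaussian walk, both numerators equal $\frac12\operatorname{erfc}(\sqrt{n\Delta_\infty}/2)$. Multiplying the two identities gives (8). ∎

For an outgoing state $z$ at $r=\rho$, let $e(z)$ be the probability of reaching $b$ before returning to $\rho$.

**Lemma 5.** *Along a moderate sequence, $\int e\,d\nu^+\to\Phi_d(k_\infty)$. The function $\Phi_d$ is continuous on $[0,\infty)$.*

*Proof.* Measure time in units of $1/\gamma$ and length in units of $\ell=\sqrt T/\gamma\to\infty$. Friction and temperature become one. The radius $\rho/\ell$ for $d=3$, or the width $(b-\rho)/\ell$ for $d=1$, tends to $k_\infty$.

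Let $D(x)$ be the rescaled distance to $\{r\le\rho\}$. Between $\rho$ and $b$, the rescaled force satisfies $|F|\le\ell e^{-w}e^{-\ell D}$. Couple $X$ to a free path $X^0$ with the same initial state and noise. Then

$$|X_t-X^0_t|\le\min(t,1)\int_0^t|F(X_{t'})|\,dt'.\tag{12}$$

Consider the event that the free path with the limiting parameter $k_\infty$ succeeds, in the sense of the definition of $\Phi_d$. For $k_\infty=0$ we take this to be an event of probability one, as follows. If $d=1$, the path initially moves outwards. If $d=3$, it almost surely never revisits its starting point. Indeed, on a compact interval of positive times where the speed is bounded, a revisit would bring the path within $O(\delta)$ of that point at one of $O(1/\delta)$ grid times. Each such event has probability $O(\delta^3)$.

On the success event there is a random $c>0$ such that, for all small $T$,

$$D(X^0_t)\ge c\min(t,t^{1/3}).$$

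This holds for all $t$ if $d=3$, and until $D(X_t^0)=k_\infty+c$ if $d=1$. For small times it follows from the positive outward velocity and the convexity of the ball. On compact intervals it follows from continuity and (F1). For large times with $d=3$, note that $X^0+V^0$ is a Brownian motion and $V^0_t=O(\sqrt{\ln t})$. Three-dimensional Brownian motion escapes faster than $t^{1/3}$ [22].

As long as $\int_0^t|F|\le c/2$, (12) gives $D(X_t)\ge\frac c2\min(t,t^{1/3})$. It follows that

$$\int_0^t|F|\le e^{-w}\int_0^\infty\ell\,e^{-\ell c\min(t',t'^{1/3})/2}\,dt'\le C(c)\,e^{-w}\to0.$$

For small $T$ the threshold $c/2$ is therefore never reached, and $X$ arrives at $b$ without returning. This proves $\liminf\int e\,d\nu^+\ge\Phi_d(k_\infty)$, which suffices when $k_\infty=0$.

If $k_\infty>0$, then $\ell=O(\Lambda)$, so $\ell e^{-w}\to0$ and the force is uniformly small. A limiting free path that fails returns transversally at a finite time, by (F1). By (12), $X$ then also returns before reaching $b$; here we use $b/\ell\to\infty$ for $d=3$. This gives the upper bound. The same argument with $F=0$ proves continuity. ∎

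**Lemma 6.** *The bounds (4) hold. The function $\Phi_3$ is positive, and $\liminf_{k\to\infty}k\Phi_3(k)\ge\sqrt{2\pi}$.*

*Proof.* For $d=1$, let $\theta$ be the indicator of reaching $k$ first, and let $Q$ be the exit speed from $(0,k)$. By (F2), (F3) and reflection of the interval, $(V_0,Q,\theta)$ has the same law as $(Q,V_0,\theta)$. Put

$$\bar v=\mathbb E[V_0\mid\theta=1]=\mathbb E[Q\mid\theta=1].$$

Optional stopping for the martingale $X+V$ gives

$$\mathbb E[k\theta+(2\theta-1)Q\mid V_0]=V_0.\tag{13}$$

Taking expectations and using $\mathbb EV_0=\sqrt{\pi/2}$, we find $\Phi_1(k+2\bar v)=\sqrt{2\pi}$.

For fixed noise, $X_t$ increases with $V_0$. Thus $\mathbb P(\theta=1\mid V_0)$ is nondecreasing, and $\bar v\ge\sqrt{\pi/2}$.

Next multiply (13) by $V_0$ and take expectations. Use $\mathbb EV_0^2=2$ and $\mathbb E[V_0Q(1-\theta)]\le2-\mathbb E[V_0^2\theta]$. This gives

$$4\ge k\bar v\Phi_1+\tfrac12\mathbb E[(V_0+Q)^2\theta]\ge\bar v\,\Phi_1(k+2\bar v)=\sqrt{2\pi}\,\bar v.$$

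The two bounds on $\bar v$ are exactly (4).

For $d=3$, fix $\delta\in(0,1)$ and put $\varphi(y)=\min\{1,(1-\delta)k/|y|\}$. This function is superharmonic, so $\varphi(X+V)$ is a bounded supermartingale. By (F2), the law of the state at the first return is a submeasure of $\nu^-$, with mass $1-\Phi_3(k)$. Optional stopping therefore gives

$$\Phi_3(k)\ge\mathbb E\big[\varphi(k\hat n-V_0)-\varphi(k\hat n+V_0)\big],$$

where $\hat n$ is the outward normal and $V_0$ is the launch velocity. The integrand is positive, so $\Phi_3(k)>0$. Multiplied by $k$, the integrand tends to $2(1-\delta)V_0\cdot\hat n$. Fatou's lemma and $\delta\to0$ finish the proof. ∎

We now combine the inner and outer estimates.

**Proposition.** *Along a moderate sequence, $\kappa_0\,m\,A(\Delta_\infty)\,\Phi_d(k_\infty)\to1$.*

*Proof.* A *sojourn* is a maximal time interval during which $r<b$. Let $j$ be the stationary number of sojourns per unit time that last longer than $t_0$. We first show that

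$$j\sim\kappa_0A(\Delta_\infty)\Phi_d(k_\infty).\tag{14}$$

By (F2) and (F3), the first entries of sojourns into $r\le\rho$ occur with intensity $\kappa_\rho\,e(z^*)\,\nu^-(dz)$. Hence

$$j\ge\kappa_\rho\int e(z^*)\,\mathbb P_z(\sigma>t_0)\,\nu^-(dz).$$

If $\Delta_\infty=\infty$, the second factor in the integrand tends to $1$ in $\nu^-$-probability. If $k_\infty=0$, the first factor does. Since $p^2/2$ is a unit exponential variable under $\nu^-$, Lemmas 4 and 5 give the lower bound in (14).

For the upper bound, consider first the sojourns that spend more than $t_0/2$ in $\rho<r<b$. Their intensity is at most

$$2\pi(\rho<r<b)/t_0\le e^{o(\beta)}\kappa_0/t_0=o(\kappa_0),$$

where $\pi(\cdot)$ is the Gibbs probability. Every other long sojourn spends at least $t_0/2$ in $r\le\rho$.

If $\Delta_\infty=\infty$, we bound their intensity by that of all first entries, which is $\kappa_\rho\int e\,d\nu^+$. If $k_\infty=0$, the sojourns with two or more entries have intensity at most $\kappa_\rho(1-\int e\,d\nu^+)=o(\kappa_0)$. The remaining long sojourns have intensity at most $\kappa_\rho\int\mathbb P_z(\sigma>t_0/3)\,\nu^-(dz)$. Lemmas 4 and 5 now complete (14).

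It remains to show that $jm\to1$. At most one long sojourn can end in $(0,t_0]$, and if one does then $\tau\le t_0$. Conversely, if $t_0<\tau\le t$, a long sojourn ends in $(0,t]$. Therefore

$$jt_0\le1-S(t_0),\qquad1-S(t)\le1-S(t_0)+jt.$$

By (5), $t_0/m\to0$, so Lemma 2 gives $S(t_0)\to1$. The second inequality with $t=ym$ yields $1-e^{-y}\le y\liminf jm$. Letting $y\to0$ gives $\liminf jm\ge1$.

Now use the second bound in (7) with $t=t_0$ and $n=\lfloor1/(jt_0)\rfloor$. Here $n\to\infty$, $n\varepsilon\to0$ and $s=o(t_0)$. We obtain $S((1+o(1))/j)\le e^{-1}+o(1)$, and Lemma 2 gives $\limsup jm\le1$. ∎

**Proof of the Theorem.** Comparing the Proposition at fixed $k$ with (5) gives $\Phi_3(k)\le\sqrt{2\pi}/k$. With Lemmas 5 and 6, this proves all the assertions about $\Phi_d$.

By Lemma 2, it remains to prove $\kappa m\to1$. We may pass to a subsequence along which $\Delta$ and $k$ converge in $[0,\infty]$. The Proposition covers the moderate case, and two cases remain.

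Suppose $\Delta\to0$, so that $k\to0$ as well. Fix $\Delta_0>0$ and compare with the larger friction $\gamma_0=\Delta_0T/I$, which is moderate. Lemma 1 and the Proposition give

$$1\le\liminf\kappa_0\Delta m\le\limsup\kappa_0\Delta m\le\frac{\Delta_0}{A(\Delta_0)}.$$

The right side tends to $1$ as $\Delta_0\to0$.

Suppose $k\to\infty$, so that $\Delta\to\infty$ as well. Fix $k_0>0$ and compare with the smaller friction $\gamma_0=k_0\sqrt T/\Lambda$, which is moderate. In the same way,

$$\frac1{\sqrt{2\pi}}\le\liminf\frac{\kappa_0m}k\le\limsup\frac{\kappa_0m}k\le\frac1{k_0\Phi_d(k_0)}.$$

The right side tends to $1/\sqrt{2\pi}$ as $k_0\to\infty$. In both cases $\kappa m\to1$. ∎

Restoring units, (3) has the following three limits.

| Friction | $\kappa\,e^{U_0/T}$ for $d=1$ | $\kappa\,e^{U_0/T}$ for $d=3$ |
|---|---|---|
| $\gamma\ll T/I$ | $\dfrac{2\gamma U_0}{T}$ | $\dfrac{2\gamma U_0}{T}\dfrac{R^2}{r_e^2}$ |
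| $T/I\ll\gamma\ll\sqrt T/\Lambda$ | $\dfrac{\omega}{2\pi}$ | $\dfrac{\omega}{2\pi}\dfrac{R^2}{r_e^2}$ |
| $\gamma\gg\sqrt T/\Lambda$ | $\dfrac{\omega}{\gamma(b-R)}\sqrt{\dfrac T{2\pi}}$ | $\dfrac{\omega R}{\gamma r_e^2}\sqrt{\dfrac T{2\pi}}$ |

The last entry for $d=1$ corrects (1) in two ways. The distance $b-a$ is replaced by $b-R$, the length of the flat part of the potential. The factor $2$ disappears, since it came from the use in [7] of the diffusion constant $T/2\gamma$ in place of $T/\gamma$.

## Conclusion

We have determined the low-temperature dissociation rate of a Morse bond uniformly in the friction. The prefactor rises linearly in $\gamma$ up to $\gamma\sim T/I$, stays at its transition state value over a wide interval, and falls like $1/\gamma$ beyond $\gamma\sim\sqrt T/\Lambda$. The dependence $\sqrt T/\gamma$ in (1) holds only in this last regime.

In three dimensions the transition point drops out. The potential itself supplies the radius $R$, which puts a factor of order $\ln^2(U_0/T)$ or $\ln(U_0/T)$ into the prefactor. In every regime the survival probability is asymptotically exponential. The non-exponential decay reported in [7] was computed at $T\gg U_0$, outside the range of our theorem.

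The result is asymptotic, and we give no rate of convergence. Convergence may be slow in three dimensions, because $R$ grows only logarithmically. We also have no closed form for $\Phi_d$, although (4) determines $\Phi_1$ within a factor $4/\pi$ for every $k$.
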